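\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\e}{{\mathrm e}}
\newcommand{\nn}{{\mathsf n}}
\newcommand{\ve}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\title{Absence of Local Hamiltonians in Three-Dimensional\\
Integrable Models Associated with Tetrahedron Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We settle in the negative the problem of finding a local two-dimensional
Hamiltonian for the standard integrable models associated with the tetrahedron
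equation. Let $L$ be the shorter period of the layer. For the quantized
six-vertex model, every sum of terms acting on fewer than $L$ sites, at
arbitrary positions, that commutes with the layer transfer matrices is a
polynomial in the particle numbers of the rows and columns. At odd roots of
unity it is a scalar. The threshold $L$ is sharp. For the
Zamolodchikov--Bazhanov--Baxter model in the vertex formulation, with any number
of spin states, the same holds with only scalars and with a threshold of about
$L/4$. We also determine all local conserved quantities of the integrable
$q$-oscillator circuit on the kagome lattice. They are linear in the occupation
numbers. Thus in two space dimensions the absence of nontrivial local conserved
quantities does not exclude integrability.
\end{abstract}

\section{Introduction}

The tetrahedron equation \cite{Z80} plays the same role for lattice models in
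three dimensions as the Yang--Baxter equation \cite{B82} does in two. Both lead
to commuting transfer matrices. For a regular solution of the Yang--Baxter
equation, the logarithmic derivatives of the transfer matrix provide a local
spin chain Hamiltonian together with local conserved quantities. It is an old
problem whether the layer transfer matrices of the three-dimensional (3D) models
commute in the same way with a local Hamiltonian on a two-dimensional lattice.
Baxter and Quispel \cite{BQ90} derived a Hamiltonian from the Zamolodchikov
model in 1990, but it is not local. Sergeev \cite{S26} noted recently that no
local one is known for the 3D models.

In this paper, we prove that there is none for the two principal families of
such models. One is the quantized six-vertex model
\cite{BS06,KMY23,IKSTY24,IKTY25}, which includes the $q$-oscillator model. The
other is the Zamolodchikov--Bazhanov--Baxter (ZBB) model \cite{Z80,BB92} in its
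vertex formulation \cite{SMS96}. We do not assume that the Hamiltonian is a
derivative of the transfer matrix, that it is translation invariant, or even
that it has a finite range.

Consider an $L_1\times L_2$ periodic layer and set $L=\min(L_1,L_2)$. An
operator has {\em weight} at most $k$ if it is a sum of terms each of which acts
on at most $k$ sites. For the transfer matrix $T(x,y)$ of the quantized
six-vertex model with $q$ not a root of unity, $L\ge4$ and $k<L$, our result is
\begin{equation}\label{main}
\left\{Q \ \middle|\ \begin{matrix}\text{weight of }Q\le k,\\
[Q,T(x,y)]=0\text{ for all }x,y\end{matrix}\right\}
=\left\{\begin{matrix}\text{polynomials of degree}\le k\text{ in}\\
\sum_i\nn_{(i,j)}\ \text{ and }\ \sum_j\nn_{(i,j)}\end{matrix}\right\},
\end{equation}
where $\nn_v$ is the number operator at the site $v$. The equality fails for
$k=L$. This and the other results are listed in Table~\ref{tab}.

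\begin{table}[h]\centering\small
\begin{tabular}{c|c|c|c}
model & condition & conserved operators & \\ \hline
six-vertex, generic $q$ & weight $<L$ & polynomials in line charges
 & Theorem~\ref{th:6v}\\
six-vertex, odd root of unity & weight $<L$ & scalars & Theorem~\ref{th:6v}\\
ZBB, $N\ge2$ states & weight $\le(L-3)/4$ & scalars & Theorem~\ref{th:zbb}\\
kagome circuit & bounded range & plane charges & Theorem~\ref{th:kag}
\end{tabular}
\caption{Conserved operators determined in this paper.}\label{tab}
\end{table}

The last line concerns a single unitary circuit, whose gate is the
$q$-oscillator $R$-matrix. On a torus this circuit has the commuting integrals
of motion supplied by the tetrahedron equation \cite{S25,S26}. Nevertheless it
has no local conserved quantity other than particle numbers.

The absence of local conserved quantities has been proved for many models that
are regarded as non-integrable. This began with Shiraishi's work on a spin chain
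\cite{Sh19} and was extended to higher dimensions in \cite{ST24,Ch24}. For the
transfer matrix of the 3D Ising model, Tu \cite{Tu26} excluded conserved
quantities of bounded range, and Batchelor and Li \cite{BL26} showed that the
weight must grow at least logarithmically in $L$. We adopt from these works the
strategy of examining the terms of largest support. What is specific to the
present models is that suitable coefficients of the transfer matrix are sums
over long lattice paths, and that a few-body operator cannot mix these paths at
the leading order. Our results show that conclusions of this kind also hold in
integrable models. They say nothing about quasi-local quantities, or about other
solutions of the tetrahedron equation.

The paper is organized as follows. In Section~\ref{s:pre}, we define the weight
and the range, and prove a lemma on one-site matrices. In Section~\ref{s:6v}, we
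treat the quantized six-vertex model. Section~\ref{s:zbb} is devoted to the ZBB
model, and Section~\ref{s:kag} to the kagome circuit. Appendix~\ref{app}
contains an interpolation lemma used in Section~\ref{s:6v}.

\section{Few-body operators and local modules}\label{s:pre}

\subsection{Weight and range}\label{ss:wt}

Let $\Lambda=\Z_{L_1}\times\Z_{L_2}$. The site $(i,j)$ lies in column $i$ and
row $j$, where $i$ increases eastward and $j$ northward. Each site carries a
space with a basis $|n\rangle$ $(n\in I)$, where $0\in I$. An {\em operator} is
an arbitrary matrix in the product basis. No boundedness is assumed. In every
product below, all factors but one have finitely many nonzero entries in each
row and column.

By a {\em functional} we mean a finite linear combination of the entries of a
one-site matrix. It can be applied to an operator at any chosen site. Let
\[
\varphi(A)=A_{00},\qquad \pi(A)=A-\varphi(A)1 .
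\]
Splitting $A=\varphi(A)1+\pi(A)$ at all the sites, we get a unique decomposition
\begin{equation}\label{dec}
Q=\sum_{S\subset\Lambda}Q_S ,
\end{equation}
where $Q_S$ acts as the identity outside $S$ and is annihilated by $\varphi$ at
each site of $S$. The {\em weight} of $Q$ is the largest $|S|$ with $Q_S\neq0$.
The {\em range} of $Q$ is the largest diameter of such an $S$ in the periodic
sup distance. If $Q$ is presented in any way as a sum of terms, each $S$ with
$Q_S\ne0$ is contained in the support of one of the terms. Hence these notions
agree with the usual ones.

\subsection[Modules over the q-Weyl algebra]{Modules over the $\bm q$-Weyl algebra}\label{ss:mod}

Let $q,r,s,t,w,\xi,\zeta$ be nonzero complex numbers, and define
\begin{equation}\label{XZY}
X|n\rangle=\xi q^n|n\rangle,\qquad Z|n\rangle=\zeta|n+1\rangle,\qquad
Y|n\rangle=\zeta^{-1}y_n|n-1\rangle,\qquad y_n=rs+cq^{2n},
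\end{equation}
where $c=tw\xi^2q^{-1}$. Then $XZ=qZX$, and $Y=rsZ^{-1}+twXZ^{-1}X$ whenever $Z$
is invertible. We consider three types of modules.
\begin{itemize}\itemsep=0pt
\item[(W)] Weyl: $I=\Z$, $q$ is not a root of unity, and $y_n\neq0$ for all $n$.
\item[(F)] Fock: $I=\Z_{\ge0}$, $q$ is not a root of unity, and $y_0=0$.
\item[(C)] Cyclic: $I=\Z_\ell$, and $q$ is a root of unity of odd order
$\ell\ge3$.
\end{itemize}
For (W) and (F), let $\nn|n\rangle=n|n\rangle$. A matrix has {\em degree} $d$ if
it sends each $|n\rangle$ to a multiple of $|n+d\rangle$. Set
\[
\mathcal P=\operatorname{span}\{1,X,Z,Y\}.
\]
The four matrices are linearly independent and homogeneous. We fix functionals
$X^*,Z^*,Y^*$, each of which takes the value $1$ on the indicated matrix and $0$
on the other three. We choose them so that they involve only the entries of
degree $0$, $1$ and $-1$, respectively. In particular,
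\begin{equation}\label{str}
X^*([A,X])=0\qquad\text{for every }A .
\end{equation}

\begin{Lemma}\label{le:one}
Suppose that $[A,Z]$ and $[A,Y]$ belong to $\mathcal P$. Then
$A\in\operatorname{span}\{1,\nn\}$ for {\rm(W)} and {\rm(F)}, and $A$ is a scalar
for {\rm(C)}.
\end{Lemma}

\begin{proof}
Since $\mathcal P$ is graded, we may assume $A|n\rangle=a_n|n+d\rangle$. If
$m\ge1$ and $q^{2m}\neq1$, then by \eqref{XZY} the commutators $[Z^m,Y]$ and
$[Y^m,Z]$ are nonzero multiples of $Z^{m-1}X^2$ and $Y^{m-1}X^2$, respectively.

Consider (W) and (F), where neither of the last two matrices lies in
$\mathcal P$. If $d=0$, then $a_{n+1}-a_n$ is constant, as claimed. If $d\ge1$,
then $[A,Z]$ has degree at least $2$ and must vanish. Hence $A$ is a multiple of
$Z^d$, and $[A,Y]\in\mathcal P$ forces $A=0$. If $d\le-1$, then $[A,Y]=0$. Hence
$A$ is a multiple of $Y^{-d}$, and $[A,Z]\in\mathcal P$ forces $A=0$.

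Consider (C), and take $-1\le d\le\ell-2$. The entries of $[A,Z]$ sum to zero.
So do those of $X$, whereas those of $1$, $Z$ and $Y$ do not. For $d\ge0$ it
follows that $[A,Z]=0$, so that $A$ is a multiple of $Z^d$. Since
$Z^{d-1}X^2\notin\mathcal P$ for $1\le d\le\ell-2$, only $d=0$ survives. For
$d=-1$ it follows that $[A,Z]$ is a multiple of $X$, so that
$a_n=\alpha+\beta q^n$. The entries of $\zeta[A,Y]$ are then
\[
a_{n-1}y_n-a_ny_{n-1}=\beta rs(q^{-1}-1)q^n+\alpha c(1-q^{-2})q^{2n}
+\beta c(q^{-1}-q^{-2})q^{3n}.
\]
An element of $\mathcal P$ of degree $-2$ is zero or, when $\ell=3$, a multiple
of $Z$. So this expression is independent of $n$. The characters $q^n$ and
$q^{2n}$ differ from each other, from $1$ and from $q^{3n}$. Therefore
$\alpha=\beta=0$.
\end{proof}

\subsection[The q-oscillator R-matrix]{The $\bm q$-oscillator $\bm R$-matrix}\label{ss:R}

Let $0<q<1$, and let $F$ be the module of type (F) with $\xi=\zeta=1$ and
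$y_n=1-q^{2n}$. Equip it with the inner product
$(|m\rangle,|n\rangle)=\delta_{mn}(q^2;q^2)_n$. Then $X^\dagger=X$ and
$Z^\dagger=Y$. The solution of the tetrahedron equation from \cite{KV94,BS06}
acts on $F^{\otimes3}$ by $R|i,j,k\rangle=\sum R^{abc}_{ijk}|a,b,c\rangle$, where
\begin{equation}\label{R}
R^{abc}_{ijk}=\delta^{a+b}_{i+j}\delta^{b+c}_{j+k}\sum_{\lambda+\mu=b}
(-1)^\lambda q^{i(c-j)+(k+1)\lambda+\mu(\mu-k)}
\frac{(q^2;q^2)_{c+\mu}}{(q^2;q^2)_c}
\binom{i}{\mu}_{\!q^2}\binom{j}{\lambda}_{\!q^2}.
\end{equation}
It is known that $R=R^{-1}=R^\dagger$ and $R^{abc}_{ijk}=R^{cba}_{kji}$; see
\cite[Chapter~3]{K22}. Write $R^{ab}_{ij}$ for the matrix
$\bigl(R^{abc}_{ijk}\bigr)_{c,k}$ acting on the third component. From \eqref{R}
we read off
\begin{equation}\label{Rlow}
\begin{gathered}
R^{00}_{00}=1,\qquad R^{10}_{10}=X,\qquad R^{01}_{01}=-qX,\qquad
R^{10}_{01}=Z,\qquad R^{01}_{10}=Y,\\
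R^{11}_{11}=1-(1+q^2)X^2,\qquad R^{0n0}_{0n0}=(-q)^n .
\end{gathered}
\end{equation}

\section{Quantized six-vertex model}\label{s:6v}

\subsection{Layer transfer matrix}

Attach a module \eqref{XZY} to each site of $\Lambda$. The type and $q$ are
common to all the sites, while the other parameters may depend on the site. A
six-vertex configuration is a set of occupied edges in which one of the
following patterns occurs at every site:
\begin{center}
\begin{tabular}{c|cccccc}
occupied edges & none & all four & west, east & south, north & south, east
 & west, north\\ \hline
weight & $r$ & $s$ & $wX$ & $tX$ & $Z$ & $Y$
\end{tabular}
\end{center}
This is the $L$-operator of \cite{KMY23} in the gauge of
\cite[Section~7.1]{IKSTY24}. A configuration has {\em class} $(a,b)$ if there
are $a$ occupied edges between any two adjacent columns and $b$ between any two
adjacent rows. Let $T_{a,b}$ be the sum, over the configurations of class
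$(a,b)$, of the tensor product of the weights. The layer transfer matrix is
$T(x,y)=\sum x^ay^bT_{a,b}$. For its commutativity, see \cite{BS06,IKTY25}.

For (W) and (F), the operators $\sum_i\nn_{(i,j)}$ and $\sum_j\nn_{(i,j)}$ are
called the {\em line charges}. A configuration has equally many $Z$'s and $Y$'s
in each row and column. Hence the line charges commute with every summand of
$T(x,y)$.

\begin{Theorem}\label{th:6v}
Let $L\ge4$. Suppose that $Q$ has weight $k<L$ and commutes with $T(x,y)$ for
all $x,y$. For {\rm(W)} and {\rm(F)}, $Q$ is a polynomial of degree at most $k$
in the line charges. For {\rm(C)}, $Q$ is a scalar.
\end{Theorem}

The bound is sharp. In fact, $T_{1,0}$ and $T_{0,1}$ are linear combinations of
the products of $X$ along a row and along a column. They have weights $L_1$ and
$L_2$, and are not of the stated form.

\subsection{Loop operators}

Let $\Gamma$ be the set of configurations of class $(1,1)$. If
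$\gamma\in\Gamma$ has a site with four occupied edges, it splits there into two
closed north-east paths. They must have classes $(1,0)$ and $(0,1)$, so $\gamma$
is the union of a full row and a full column. We call it a {\em cross}. It
visits $L_1+L_2-1$ sites. Any other $\gamma\in\Gamma$ is a simple closed
north-east path which visits $L_1+L_2$ sites and enters each row and column
exactly once. We use the same letter $\gamma$ for the set of visited sites.

Define $O_v(\gamma)$ to be $1$ if $v\notin\gamma$, and to be $X$ if $\gamma$ is
straight at $v$. At a corner it is $Z$ or $Y$ according to the above table. At
the center of a cross it may be any element of $\operatorname{span}\{1,X^2\}$. A
{\em loop operator} is an operator of the form
\[
\mathcal T=\sum_{\gamma\in\Gamma}c_\gamma O(\gamma),\qquad
O(\gamma)=\bigotimes_{v\in\Lambda}O_v(\gamma),\qquad c_\gamma\neq0 .
\]
A {\em reversed loop operator} is defined in the same way with $Z$ and $Y$
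interchanged. Clearly $T_{1,1}$ is a loop operator. By passing to the unoccupied
edges, we see that $T_{L_2-1,L_1-1}$ is a reversed one. Thus
Theorem~\ref{th:6v} is a consequence of the following.

\begin{Proposition}\label{pr:loop}
Let $L\ge4$. The conclusion of Theorem~{\rm\ref{th:6v}} holds for every $Q$ of
weight $k<L$ which commutes with a loop operator $\mathcal T$ and with a
reversed loop operator $\overline{\mathcal T}$.
\end{Proposition}

For $i\ne i'$ and $j\neq j'$, the {\em rectangular loop} is the path
\[
(i,j)\xrightarrow{\rm east}(i',j)\xrightarrow{\rm north}(i',j')
\xrightarrow{\rm east}(i,j')\xrightarrow{\rm north}(i,j).
\]
It belongs to $\Gamma$. Let $H$ denote the set of its four corners. We put
$\ve_v=1$ at the $Z$-corners $(i,j)$, $(i',j')$, and $\ve_v=-1$ at the
$Y$-corners $(i',j)$, $(i,j')$.

\begin{Lemma}\label{le:count}
Let $L\ge 4$, let $\gamma$ be a rectangular loop, and let
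$\gamma'\in\Gamma\setminus\{\gamma\}$. Let $D$ be the set of sites $v\in\gamma$
with $O_v(\gamma')\neq O_v(\gamma)$, where the center is omitted if $\gamma'$ is
a cross. If $S_0\cap\gamma=\varnothing$ and $|S_0|\le L-2$, then
$|D|\ge|S_0\cap\gamma'|+2$.
\end{Lemma}

\begin{proof}
We have $\gamma\setminus\gamma'\subset D$ and
$|\gamma'\setminus\gamma|\ge|S_0\cap\gamma'|$.

Suppose that the two configurations share an edge. If $\gamma'$ is simple, then
$|\gamma\setminus\gamma'|=|\gamma'\setminus\gamma|$. At each of the two ends of a
maximal common arc, one path is straight and the other turns. These are two more
sites of $D$. If $\gamma'$ is a cross, then
$|\gamma\setminus\gamma'|=|\gamma'\setminus\gamma|+1$. Moreover $\gamma'$
contains a whole side of $\gamma$. An end of this side that is not the center is
one more site of $D$.

Suppose that they share no edge. At a site of $\gamma\setminus D$ both are then
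straight, and they are transversal. This happens at most once on each side of
$\gamma$, because $\gamma'$ has class $(1,1)$. Hence
$|D|\ge L_1+L_2-4\ge L\ge|S_0|+2$.
\end{proof}

\subsection{Corner relations}

In this subsection and the next, $Q$ is as in Proposition~\ref{pr:loop} and has
weight exactly $k\ge1$.

\begin{Lemma}\label{le:corner}
Let $\gamma$ be a rectangular loop, and let $S_0$ be a set of $k-1$ sites
disjoint from $\gamma$. For {\rm(C)}, we have $Q_{S_0\cup\{v\}}=0$ for all
$v\in H$. For {\rm(W)} and {\rm(F)}, there are operators $A_v$ on $S_0$ such
that
\begin{equation}\label{four}
Q_{S_0\cup\{v\}}=\nn_v\otimes A_v\quad(v\in H),\qquad
\sum_{v\in H}\ve_vA_v=0 .
\end{equation}
\end{Lemma}

\begin{proof}
For each $u\in\gamma$, take a functional $\psi_u$ which annihilates those of
$1,X,Z,Y$ that differ from $O_u(\gamma)$. To the equation
\begin{equation}\label{comm}
\sum_{S'}\sum_{\gamma'\in\Gamma}c_{\gamma'}[Q_{S'},O(\gamma')]=0,
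\end{equation}
apply $\psi_u$ at $u\in\gamma$, $\pi$ at the sites of $S_0$, and $\varphi$
elsewhere. A term with $\gamma'\neq\gamma$ vanishes unless $S'$ contains both
$D$ and $S_0\setminus\gamma'$. By Lemma~\ref{le:count}, this would require
$|S'|\ge k+1$. A term with $\gamma'=\gamma$ vanishes unless
$S_0\subset S'\subset S_0\cup\gamma$, and the commutator is zero for $S'=S_0$.
We are left with
\begin{equation}\label{psi}
\sum_{u\in\gamma}\psi_u\bigl([Q_{S_0\cup\{u\}},O_u(\gamma)]\bigr)
\prod_{u'\in\gamma\setminus\{u\}}\psi_{u'}(O_{u'}(\gamma))=0 .
\end{equation}

Fix $v\in H$. Take $\psi_u=O_u(\gamma)^*$ for $u\neq v$, and let $\psi_v$ be any
functional annihilating $\mathcal P$. Only the term $u=v$ remains in
\eqref{psi}. Let $A$ be a one-site matrix at $v$ obtained from
$Q_{S_0\cup\{v\}}$ by fixing the row and column indices on $S_0$. Since
$\mathcal P$ is finite-dimensional and $\psi_v$ is arbitrary, we obtain
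$[A,O_v(\gamma)]\in\mathcal P$. The same argument for $\overline{\mathcal T}$
gives this with $Z$ and $Y$ interchanged. As $\varphi(A)=0$, Lemma~\ref{le:one}
shows that $A=0$ for (C), and that $A$ is a multiple of $\nn$ otherwise.

Finally, take $\psi_u=O_u(\gamma)^*$ for all $u\in\gamma$. The straight sites do
not contribute to \eqref{psi} due to \eqref{str}. The relations $[\nn,Z]=Z$ and
$[\nn,Y]=-Y$ then give $\sum\ve_vA_v=0$.
\end{proof}

A site of $S$ may be surrounded by other sites of $S$, in which case
Lemma~\ref{le:corner} does not apply to it directly. We use the second relation
in \eqref{four} to move the obstructing sites away.

\begin{Lemma}\label{le:top}
Let $|S|=k$. Then $Q_S=0$ for {\rm(C)}, and $Q_S=c_S\prod_{u\in S}\nn_u$ with
$c_S\in\C$ for {\rm(W)} and {\rm(F)}.
\end{Lemma}

\begin{proof}
Fix $u\in S$. For any site $v$, write $v=u+(-d_1(v),d_2(v))$ with
$0\le d_a(v)<L_a$, and put $d(v)=d_1(v)+d_2(v)$. Since $k<L$, there is a site
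$z$ whose row and column both avoid $S$. Among the sites $v\in S$ with
$d_1(v)<d_1(z)$ and $d_2(v)<d_2(z)$, which include $u$, choose one with the
largest $d(v)$. Let $\gamma$ be the rectangular loop with $Y$-corners $v$ and
$z$. Its two sides adjacent to $v$ meet $S$ only in $v$, by maximality. The
other two sides lie in the row and the column of $z$. So Lemma~\ref{le:corner}
applies with $S_0=S\setminus\{v\}$. This settles (C).

For (W) and (F), we show that $Q_S$ has the tensor factor $\nn_u$ for every
$k$-element set $S\ni u$, by downward induction on $\sum_{v'\in S}d(v')$. If
$v=u$, this is the first relation in \eqref{four}. If $v\neq u$, each of the
other three corners $v'$ has $d(v')>d(v)$, and $S_0\cup\{v'\}$ contains $u$. By
induction, $A_{v'}$ has the factor $\nn_u$. The second relation in \eqref{four}
implies the same for $A_v$.
\end{proof}

\subsection{Proof of Proposition~\ref{pr:loop}}

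For (C), Lemma~\ref{le:top} contradicts $k\ge1$, so $Q$ is a scalar. Consider
(W) and (F). We first show that
\begin{equation}\label{cfour}
\sum_{v\in H}\ve_vc_{S_0\cup\{v\}}=0
\end{equation}
for every rectangular loop $\gamma$ and every set $S_0$ of $k-1$ sites disjoint
from $H$. Now $S_0$ may meet the sides of $\gamma$.

The diagonal matrices $1,X,X^2,\nn,\nn X$ are linearly independent. Choose a
functional $\chi$ involving only diagonal entries which vanishes on the first
three and equals $1$ on the last two. To \eqref{comm}, apply $\chi$ at the sites
of $S_0$, $O_v(\gamma)^*$ at $v\in H$, and $\varphi$ elsewhere. A contributing
term must have $S'\supset S_0$. Then either $S'=S_0$, or $Q_{S'}$ is diagonal by
Lemma~\ref{le:top}. In both cases $\gamma'$ must have the same corners as
$\gamma$ at the four sites of $H$. This forces $\gamma'=\gamma$, because
$\gamma'$ enters each row and column only once. The term $S'=S_0$ gives zero,
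since $O(\gamma)$ is diagonal on $S_0$ and $\chi$ sees only diagonal entries.
The term $S'=S_0\cup\{v\}$ gives zero if $v\notin H$. If $v\in H$, it gives
$\ve_vc_{S'}$ times a nonzero constant independent of $v$. This proves
\eqref{cfour}.

Let $\mathcal W$ be the space of functions on $\Lambda$ of the form
$(i,j)\mapsto\alpha_i+\beta_j$. By \eqref{cfour} and Lemma~\ref{le:ext}, there
is $C\in\mathcal W^{\otimes k}$ with
$C(v_1,\dots,v_k)=c_{\{v_1,\dots,v_k\}}$ for all distinct $v_1,\dots,v_k$. Then
\begin{equation}\label{P}
P=\frac1{k!}\sum_{v_1,\dots,v_k\in\Lambda}C(v_1,\dots,v_k)\,
\nn_{v_1}\cdots\nn_{v_k}
\end{equation}
is a polynomial of degree $k$ in the line charges. It commutes with
$\mathcal T$ and $\overline{\mathcal T}$, and $Q-P$ has weight less than $k$.
Induction on $k$ completes the proof. \qed

\subsection{Local Hamiltonians}

\begin{Corollary}\label{co:loc}
Let $L\ge4$ and $(\varrho+1)^2<L$. An operator of range at most $\varrho$ which
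commutes with all $T(x,y)$ is a linear combination of $1$ and, for {\rm(W)} and
{\rm(F)}, the line charges.
\end{Corollary}

\begin{proof}
The weight $k$ is at most $(\varrho+1)^2$, so Theorem~\ref{th:6v} applies.
Suppose that $k\ge2$ and $c_{\{v_1,\dots,v_k\}}\ne0$. The function
$v\mapsto C(v_1,\dots,v_{k-1},v)$ is a nonzero element of $\mathcal W$, so it
cannot vanish on both a row and a column. Hence it is nonzero at a site $v$
whose distance from $v_1$ is at least $\lfloor L/2\rfloor>\varrho$. This $v$ is
none of $v_1,\dots,v_{k-1}$, and $Q_{\{v_1,\dots,v_{k-1},v\}}\ne0$ contradicts
the bound on the range.
\end{proof}

\begin{Remark}
One can also build a layer transfer matrix from the $R$-matrix \eqref{R}, with
the first two components as auxiliary spaces and the third as the quantum space.
It is a formal series in two boundary fields. By \eqref{Rlow}, its coefficient
of class $(1,1)$ is a loop operator, and the adjoint of this coefficient is a
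reversed loop operator. A Hermitian $Q$ which commutes with the former commutes
with the latter. Thus Theorem~\ref{th:6v} and Corollary~\ref{co:loc} hold for
Hermitian $Q$ and these transfer matrices as well.
\end{Remark}

\section{Zamolodchikov--Bazhanov--Baxter model}\label{s:zbb}

\subsection{Vertex weights}

Let $N\ge2$, $I=\Z_N$ and $\omega^{1/2}=\e^{\pi{\rm i}/N}$. For
$-2\pi/N<\arg x<0$, define an $N$-periodic function of $a\in\Z$ by
\[
w(x|0)=1,\qquad
\frac{w(x|a)}{w(x|a-1)}=\frac{(1-x^N)^{1/N}}{1-\omega^ax},
\]
with the principal value of the root. Up to normalization, the vertex weight of
\cite[equations~(3.1) and~(3.4)]{SMS96} is
\begin{equation}\label{sms}
\mathcal R^{\sigma'h'g'}_{\sigma hg}=\delta_{h+g,h'+g'}\,
\omega^{g'(\sigma'-\sigma)}
\frac{w(\alpha|\sigma-h)\,w(\beta|\sigma'-h')}
{w(\kappa\alpha|\sigma-h')\,w(\kappa'\beta|\sigma'-h)}.
\end{equation}
It depends on a spherical triangle with angles $\theta_1,\theta_2,\theta_3$. Let
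$a_3$ be the side opposite to $\theta_3$. By the half-angle formulas, the
parametrization in \cite{SMS96} reads
\begin{equation}\label{par}
\begin{gathered}
\kappa=\omega^{-1/2}\tan^{2/N}\frac{\theta_1}2,\qquad
\kappa'=\frac1{\omega\kappa},\\
\alpha=\e^{{\rm i}(a_3-\pi)/N}\mu,\qquad
\beta=\e^{{\rm i}(a_3-\pi)/N}\mu^{-1},\qquad
\mu=\Bigl(\frac{\tan(\theta_2/2)}{\tan(\theta_1/2)}\Bigr)^{1/N}.
\end{gathered}
\end{equation}
Here $\theta_1,\theta_2,a_3$ range independently over $(0,\pi)$. The layer
transfer matrix is
\[
T(\alpha,\beta)_{\sigma,\sigma'}=\sum_{h,g\in\Z_N^\Lambda}\
\prod_{(i,j)\in\Lambda}
\mathcal R^{\sigma'_{i,j}\,h_{i+1,j}\,g_{i,j+1}}_{\sigma_{i,j}\,h_{i,j}\,g_{i,j}}.
\]
The commuting family associated with the tetrahedron equation
\cite[Section~6]{SMS96} is obtained by fixing $\theta_1$ and varying
$\theta_2,\theta_3$.

\begin{Theorem}\label{th:zbb}
Fix $\theta_1$. If $Q$ has weight at most $k$, where $4k+3\le L$, and commutes
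with the transfer matrices for all $\theta_2,\theta_3$, then $Q$ is a scalar.
\end{Theorem}

Define $U$ and $W$ at each site by $\langle\sigma|U=\omega^\sigma\langle\sigma|$
and $\langle\sigma|W=\langle\sigma+1|$. The monomials in them form a basis of
the operators, and the weight of $Q$ is the largest number of sites in one of
its monomials. For $\lambda\in\Z_N^{L_1}$, put
$W_j^\lambda=\prod_iW_{(i,j)}^{\lambda_i}$. The operator $C_j=\prod_iW_{(i,j)}$
commutes with $T(\alpha,\beta)$, since \eqref{sms} is invariant under a common
shift of $\sigma,\sigma',h,h'$. Thus on a square layer the bound in
Theorem~\ref{th:zbb} is optimal up to a constant factor.

\subsection{Two expansions}

The transfer matrix is holomorphic on the connected domain
$-\pi/N<\arg\alpha,\arg\beta<0$. In the coordinates
$(\log\alpha+\log\beta,\log\alpha-\log\beta)$, the points \eqref{par} with fixed
$\theta_1$ fill an open subset of ${\rm i}\R\times\R$. A holomorphic function
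vanishing there vanishes identically. Hence $Q$ in Theorem~\ref{th:zbb} commutes
with $T(\alpha,\beta)$ on the whole domain, and with its limits for $\beta\to0$
and $\beta\to\infty$.

Let $\mathcal C$ be the group of the operators $\prod_jC_j^{m_j}$ with
$\sum_jm_j\equiv0\bmod N$, and let $\Pi$ be the sum of its elements. Let
$\mathcal N$ be the set of $\nu\in\Z_{\ge0}^{L_1}$ with $\sum_i\nu_i=N$. For
$\nu\in\mathcal N$, choose $\lambda(\nu)\in\Z_N^{L_1}$ with
$\lambda_i-\lambda_{i-1}\equiv\nu_i$. It is unique up to an additive constant.

\begin{Lemma}\label{le:exp}
Up to invertible scalar power series, we have
\[
T(\alpha,0)=\Pi+\alpha^N\mathcal H\Pi+O(\alpha^{N+1}),\qquad
T(\alpha,\infty)=\Pi+\alpha^{-N}\mathcal H'\Pi+O(\alpha^{-N-1})
\]
as $\alpha\to0$ and $\alpha\to\infty$, respectively, where
\begin{equation}\label{HH}
\mathcal H=\sum_j\sum_{\nu\in\mathcal N}
W_{j-1}^{-\lambda(\nu)}\otimes F_{\nu}W_j^{\lambda(\nu)},\qquad
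\mathcal H'=\sum_j\sum_{\nu\in\mathcal N}
F'_{\nu}W_{j-1}^{\lambda(\nu)}\otimes W_j^{-\lambda(\nu)}.
\end{equation}
Here $F_\nu$ is a homogeneous polynomial of degree $N$ in the $U_i$ of row $j$,
and $F'_\nu$ is one in the $U_i^{-1}$ of row $j-1$. If $\nu_i=1$ and
$\nu_{i'}=N-1$ for distinct non-adjacent $i,i'$, then $F'_\nu\ne0$, and
$U_iU_{i'}^{-1}$ has a nonzero coefficient in $F_\nu$.
\end{Lemma}

\begin{proof}
Let
\[
E(z)=\sum_{n\ge0}E_nz^n=\exp\sum_{m\ge1,\ N\nmid m}\frac{z^m}{m(\omega^m-1)}.
\]
It satisfies $(1-z)E(\omega z)=(1-z^N)^{1/N}E(z)$. This has two consequences.
First, $w(x|a)=E(\omega^{a+1}x)/E(\omega x)$ for small $x$. Second,
$(\omega^n-1)E_n=\omega^{n-1}E_{n-1}$ for $0<n<N$, so that $E_n\neq0$ for such
$n$.

Set $\beta=0$ and drop the scalar factors. The two functions $w$ which depend on
$h_{i,j}$ give
\[
\frac{E(zU_i)}{E(\kappa zU_{i-1})}=\sum_{n\ge0}z^nf_n(U_i,U_{i-1}),\qquad
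z=\alpha\omega^{1-h_{i,j}},
\]
where $U_i$ stands for $\omega^{\sigma_{i,j}}$. The polynomial $f_n$ is
homogeneous of degree $n$, and its coefficient of $U_i^n$ is $E_n$. Select the
term $n=\nu_{i,j}$ for each $(i,j)$, and put $\Delta=\sigma'-\sigma$. It remains
to sum the character
\[
\omega^{\sum_{i,j}(\Delta_{i,j}g_{i,j+1}-\nu_{i,j}h_{i,j})}
\]
over the group of $(h,g)$ satisfying $h_{i+1,j}+g_{i,j+1}=h_{i,j}+g_{i,j}$. The
sum is the order of the group if the exponent is a linear combination of these
constraints modulo $N$, and is zero otherwise. The former means that
\[
\nu_{i,j}\equiv\lambda_{i,j}-\lambda_{i-1,j},\qquad
\Delta_{i,j}\equiv\lambda_{i,j}-\lambda_{i,j+1}
\]
for some $\lambda\in\Z_N^\Lambda$. In particular, each row sum of $\nu$ is
divisible by $N$. At order $\alpha^0$, $\lambda$ is constant along rows and we
get $\Pi$. The next order is $\alpha^N$, where $\nu$ is concentrated in one row.
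It gives $\mathcal H\Pi$ with $F_\nu=\prod_if_{\nu_i}(U_i,U_{i-1})$. The
coefficient in the last assertion is $E_1E_{N-1}$.

For large $x$ in the sector,
$(1-x^N)^{1/N}=\omega^{1/2}x(1-x^{-N})^{1/N}$. Thus $w(x|a)$ is proportional to
$(-1)^a\omega^{-a^2/2}\bar E(\omega^{-a-1}x^{-1})$, where $\bar E$ is $E$ with
$\omega$ replaced by $\omega^{-1}$. In \eqref{sms}, the four factors
$(-1)^a\omega^{-a^2/2}$ combine into $\omega^{(\sigma'-\sigma)(h'-h)}$. This
changes $\omega^{g'(\sigma'-\sigma)}$ into $\omega^{g(\sigma'-\sigma)}$. At
$\beta=\infty$, the factor depending on $h_{i,j}$ is
$\bar E(zU_i^{-1})/\bar E(\kappa^{-1}zU_{i-1}^{-1})$ with
$z=\alpha^{-1}\omega^{h_{i,j}-1}$. The character is now
$\omega^{\sum(\Delta_{i,j}g_{i,j}+\nu_{i,j}h_{i,j})}$, and the conditions become
\[
\nu_{i,j}\equiv\lambda_{i,j}-\lambda_{i-1,j},\qquad
\Delta_{i,j}\equiv\lambda_{i,j}-\lambda_{i,j-1}.
\]
The rest of the calculation is unchanged and yields $\mathcal H'$.
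\end{proof}

\subsection{Proof of Theorem~\ref{th:zbb}}

We may assume $k\ge1$. By Lemma~\ref{le:exp}, $Q$ commutes with $\Pi$,
$\mathcal H\Pi$ and $\mathcal H'\Pi$.

Since $2k<L_1$, distinct monomials of weight at most $k$ remain distinct modulo
all the $C_j$. Hence $[Q,\Pi]=0$ implies that every monomial of $Q$ commutes
with $\mathcal C$. Such a monomial misses some row, so it commutes with each
$C_j$. Let $\mathcal A_j$ be the commutant of $C_j$ among the operators on row
$j$, modulo the relation $C_j=1$. It has the basis $U^aW^b$, where
$\sum_ia_i\equiv0$ and $b$ is taken modulo constant vectors. In
$\bigotimes_j\mathcal A_j$, the element $\Pi$ is a nonzero scalar. Therefore
\[
[\mathcal H,Q]=[\mathcal H',Q]=0\qquad\text{in }\textstyle\bigotimes_j\mathcal A_j,
\]
and it suffices to show that $Q$ is a scalar in this algebra.

Call a row monomial $U^aW^b$ {\em long} if $b$ differs from every constant
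vector in more than $k$ places. No monomial of $Q$ is long in any row. Call a
pair $(i,i')$ {\em admissible} if both arcs $[i,i')$ and $[i',i)$ contain at
least $2k+1$ sites. To this pair we attach $\nu\in\mathcal N$ with $\nu_i=1$,
$\nu_{i'}=N-1$, and the indicator function $\lambda=\lambda(\nu)$ of $[i,i')$.
No other element of $\mathcal N$ has the same $\lambda$ modulo constants.
Moreover $W^{\pm\lambda}$ stays long after multiplication by the row part of any
monomial of $Q$.

Suppose that $Q$ is not a scalar. Take a monomial of $Q$ which is nontrivial in
the largest number of rows. Choose $j$ such that it is nontrivial in row $j$ and
trivial in row $j-1$, and let $M$ be its part outside these two rows. By
maximality, a monomial of $Q$ with the same outer part $M$ is trivial in row
$j-1$ or in row $j$. So these monomials add up to
\[
(A'\otimes1+1\otimes A)\otimes M,\qquad A'\in\mathcal A_{j-1},\quad
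A\in\mathcal A_j,
\]
where $A$ is not a scalar. In the two commutators, consider the monomials which
have outer part $M$ and are long in both rows $j-1$ and $j$. They can only come
from the $j$-th summands in \eqref{HH}. Hence they must cancel within
\begin{gather}
\sum_{\nu}\Bigl(W^{-\lambda(\nu)}\otimes[F_\nu W^{\lambda(\nu)},A]
+[W^{-\lambda(\nu)},A']\otimes F_\nu W^{\lambda(\nu)}\Bigr),\label{e1}\\
\sum_{\nu}\Bigl(F'_\nu W^{\lambda(\nu)}\otimes[W^{-\lambda(\nu)},A]
+[F'_\nu W^{\lambda(\nu)},A']\otimes W^{-\lambda(\nu)}\Bigr).\label{e2}
\end{gather}
Note that every monomial $U^aW^b$ in a commutator with $W^{-\lambda(\nu)}$ has
$a\neq0$.

Fix an admissible pair. In \eqref{e1}, select the monomials whose first factor
is $W^{-\lambda}$. In \eqref{e2}, select those whose first factor has
$b=\lambda$ and whose second factor has $a\neq0$. In both cases only the first
summand contributes, and all the selected monomials are long in both rows. We
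obtain
\[
[F_\nu W^\lambda,A]=0,\qquad [W^\lambda,A]=0 .
\]

Since $L_1\ge4k+3$, for every $i$ there is $i'$ such that both $(i,i')$ and
$(i+1,i')$ are admissible. The second equation for these two pairs shows that
$A$ commutes with $W_i$. Thus $A$ is a combination of the monomials $W^b$. The
first equation can now be decomposed according to the monomials in $U$. By
Lemma~\ref{le:exp}, $A$ commutes with $U_iU_{i'}^{-1}$ for every admissible
pair. Each $W^b$ in $A$ therefore satisfies $b_i=b_{i'}=b_{i+1}$ for all $i$.
Hence $A$ is a scalar, which is a contradiction. \qed

\section{Evolution on the kagome lattice}\label{s:kag}

\subsection{Local conserved quantities}

We return to the setting of Section~\ref{ss:R}. For $p\in\Z^3$ and $a=1,2,3$,
the edge $(p,a)$ from $p$ to $p+\mathbf e_a$ is called an $a$-edge. Let
$\mathcal E_t$ be the set of the edges with $p_1+p_2+p_3=t$. Their midpoints
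form a kagome lattice. We measure distances by the sup norm of $p$. The states
at time $t$ are spanned by the finitely supported configurations
$n\colon\mathcal E_t\to\Z_{\ge0}$. The evolution $\mathcal U_t$ from time $t$ to
$t+1$ applies $R$ at every vertex with $p_1+p_2+p_3=t+1$, the $a$-th component
being carried by the $a$-edges. It is a unitary matrix with finitely many
nonzero entries in each row and column. For this evolution and its integrals of
motion on a torus, see \cite{S25,S26}.

An {\em additive operator} of range at most $\varrho$ is a formal sum
\eqref{dec} over the nonempty subsets $S\subset\mathcal E_t$ of diameter at most
$\varrho$. Its entry between $n$ and $n'$ is a finite sum, since only
$S\subset\supp(n+n')$ contribute. A {\em local conserved quantity} is a sequence
$(Q_t)_{t\in\Z}$ of additive operators of uniformly bounded range such that
\[
Q_{t+1}\,\mathcal U_t=\mathcal U_t\,Q_t .
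\]
No periodicity in space or time is required.

For arbitrary functions $f_1,f_2,f_3$ on $\Z$, define
\begin{equation}\label{plane}
Q_t=\sum_{(p,a)\in\mathcal E_t}c_a(p)\,\nn_{(p,a)},\qquad
\begin{cases}
c_1(p)=f_3(p_3)+f_2(p_2),\\
c_2(p)=f_3(p_3)+f_1(p_1),\\
c_3(p)=f_1(p_1)-f_2(p_2).
\end{cases}
\end{equation}
This is conserved because $R$ preserves $\nn_1+\nn_2$ and $\nn_2+\nn_3$. We call
it a {\em plane charge}.

\begin{Theorem}\label{th:kag}
Let $0<q<1$. Every local conserved quantity is a plane charge \eqref{plane}. In
particular, the translation invariant ones form a two-dimensional space.
\end{Theorem}

\subsection{Scattering of a single particle}

A configuration supported on $1$-edges is transported by $\mathcal U_t$ without
change, and so is one supported on $3$-edges. Label the $1$-edges at any time by
$v=(p_2,p_3)$, and the $3$-edges by $\lambda=(p_1,p_2)$. The components of $Q_t$
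supported on $1$-edges are determined by the entries between such
configurations. Hence they form an additive operator $A$ on $\Z^2$ independent
of $t$. Likewise those supported on $3$-edges form an additive operator $B$. Let
$b_{\lambda'\lambda}$ be the entries of $B$ between one-particle states.

Now add one particle on a $2$-edge or a $3$-edge, the {\em probe}, to a
configuration on $1$-edges. The probe stays in a plane $p_1=\text{const}$ and
traces a north-east path in the coordinates $(p_2,p_3)$. By \eqref{Rlow} and
$R^{abc}_{ijk}=R^{cba}_{kji}$, it acts on the site $v$ that it visits by $X$ if
it goes straight north, and by $-qX$ if it goes straight east. It acts by $Y$ if
it arrives from the south and turns east, and by $Z$ if it arrives from the west
and turns north.

For $\lambda=(p_1,i)$ and $\lambda'=(p_1,i')$, let $\tau_{\lambda'\lambda}$ be
the sum of the tensor products of these matrices over the infinite paths that
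come from the south along column $i$ and leave to the north along column $i'$.
Put $\tau_{\lambda'\lambda}=0$ if the first components of $\lambda$ and
$\lambda'$ differ. We have $X|0\rangle=|0\rangle$, and
\begin{equation}\label{fin}
\begin{gathered}
\text{a path contributes to the entry $(n,n')$ only if}\\
\text{its $Y$-corners lie in $\supp n'$ and its $Z$-corners lie in $\supp n$.}
\end{gathered}
\end{equation}
Thus $\tau_{\lambda'\lambda}$ has finitely many nonzero entries in each row and
column.

\begin{Lemma}\label{le:scat}
$[A,\tau_{\lambda'\lambda}]=\sum_\mu\bigl(\tau_{\lambda'\mu}b_{\mu\lambda}
-b_{\lambda'\mu}\tau_{\mu\lambda}\bigr)$.
\end{Lemma}

\begin{proof}
Fix configurations $n,n'$ on $1$-edges, and let $t$ be large. Let
$e\in\mathcal E_{-t}$ and $e'\in\mathcal E_t$ be the $3$-edges labeled by
$\lambda$ and $\lambda'$. Their coordinates $p_3$ are $-t+O(1)$ and $t+O(1)$.
Write $(n;e')$ for $n$ with the probe added on $e'$. Put
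$\mathcal U=\mathcal U_{t-1}\cdots\mathcal U_{-t}$, and take the entry of
$Q_t\mathcal U=\mathcal UQ_{-t}$ in row $(n;e')$ and column $(n';e)$.

On the left, consider an intermediate state $(m;f)$ and a component of $Q_t$
with support $S$. If $e'\notin S$, then $f=e'$ and $S$ consists of $1$-edges.
These terms add up to $(A\tau_{\lambda'\lambda})_{nn'}$. If $e'\in S$, then
$f\in S$, and all the edges of $S$ have $p_3=t+O(1)$. By \eqref{fin}, the
horizontal parts of the path from $e$ to $f$, and the support of $m$, lie in the
rows that meet $\supp n'$. Hence $f$ is a $3$-edge, and both $m$ and $n$ vanish
on $S$. It follows that $m=n$ and $S=\{e',f\}$. These terms add up to
$\sum_\mu b_{\lambda'\mu}(\tau_{\mu\lambda})_{nn'}$.

On the right, the horizontal parts of a path ending in the state $(n;e')$ lie in
the rows that meet $\supp n$, again by \eqref{fin}. The same argument gives
$(\tau_{\lambda'\lambda}A)_{nn'}+\sum_\mu(\tau_{\lambda'\mu})_{nn'}b_{\mu\lambda}$.
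\end{proof}

\begin{Lemma}\label{le:AB}
There is a plane charge which has the same $A$ and $B$ as $(Q_t)$.
\end{Lemma}

\begin{proof}
Suppose $A\neq0$. Let $k$ be its weight, which is finite, and take $S$ with
$|S|=k$ and $A_S\ne0$. Let $v=(i,j)$ be the rightmost site in the lowest row of
$S$, and put $S_0=S\setminus\{v\}$. Choose $i'>i+k+\varrho$ and put $v'=(i',j)$.
Let $\gamma$ be the path whose only corners are $v$ and $v'$, and let $J$ be its
horizontal segment, including the ends. Take Lemma~\ref{le:scat} with
$\lambda=(0,i)$ and $\lambda'=(0,i')$. Apply $\pi$ on $S_0$, $Z^*$ at $v'$,
$X^*$ in the interior of $J$, and $\varphi$ outside $S_0\cup J$. At $v$ apply a
functional $\psi$ annihilating $1$, $X$ and $Z$.

Consider on the left-hand side a component $A_{S'}$ and a path
$\gamma'\neq\gamma$ from column $i$ to column $i'$. If $\gamma'$ meets $S_0$, it
leaves row $j$ in a column not beyond $i+\varrho$. It then misses more than $k$
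sites of $J$, all of which would have to lie in $S'$. If $\gamma'$ avoids $S_0$,
then $S'$ has to contain $S_0$. The path $\gamma'$ meets row $j$ in a proper
subinterval of $J$. Either it misses both ends of $J$, or it misses one end and
differs from $\gamma$ also at the site where it joins or leaves $J$. This
requires two more sites in $S'$. In both cases $|S'|>k$, so only $\gamma$
contributes. Since $\varphi(XM)=\varphi(MX)=\varphi(M)$ for any one-site matrix
$M$, only $S'=S_0\cup\{u\}$ with $u\in J$ remain.

Let $\psi$ annihilate $\mathcal P$. Then the right-hand side vanishes, and we
get $\psi([A_S,Y_v])=0$. By unitarity $(Q_t^\dagger)$ is also conserved, so the
same holds for $A_S^\dagger$. Since $\mathcal P^\dagger=\mathcal P$ and
$Y^\dagger=Z$, Lemma~\ref{le:one} gives $A_S=\nn_v\otimes A'$ with $A'\neq0$.

Suppose $k\ge2$, and let $\psi=Y^*$. Any path which agrees with $\gamma$ on $J$
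avoids $S_0$. As $S_0\ne\varnothing$, the right-hand side vanishes again. On the
left, the interior of $J$ does not contribute by \eqref{str}, and
$A_{S_0\cup\{v'\}}=0$ by the bound on the range. What remains is $-A'$, a
contradiction.

Therefore $A=\sum c_1(p_2,p_3)\nn_{(p_2,p_3)}$. By the symmetry
$1\leftrightarrow3$, we also have $B=\sum c_3(p_1,p_2)\nn_{(p_1,p_2)}$. Finally,
for $i<i'$, take $\lambda=(p_1,i)$ and $\lambda'=(p_1,i')$ in
Lemma~\ref{le:scat}. The entry of $\tau_{\lambda'\lambda}$ which moves a single
particle from $(i,p_3)$ to $(i',p_3)$ is nonzero. Hence
\[
c_1(i',p_3)-c_1(i,p_3)=c_3(p_1,i)-c_3(p_1,i').
\]
This means that $c_1$ and $c_3$ have the form \eqref{plane}.
\end{proof}

\subsection{Proof of Theorem~\ref{th:kag}}

By Lemma~\ref{le:AB}, we may subtract a plane charge and assume $A=B=0$. Suppose
that $(Q_t)$ is not zero. Let $|n|$ be the number of particles in $n$, those on
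$2$-edges being counted twice. Let $m$ be the least value of $|n|+|n'|$ among
the nonzero entries $(Q_t)_{nn'}$ for all $t$. By inclusion--exclusion, the
components of $Q_t$ also have no nonzero entry with a smaller total. So only
$S=\supp(n+n')$ contributes to an entry with $|n|+|n'|=m$. If this entry is
nonzero, $S$ has diameter at most $\varrho$. Moreover $S$ consists neither of
$1$-edges alone nor of $3$-edges alone.

The evolution preserves two multisets attached to a configuration. One is formed
by the coordinates $p_3$ of the particles on $1$- and $2$-edges. The other is
formed by the coordinates $p_1$ of the particles on $2$- and $3$-edges. Their
sizes add up to $|n|$. Fix these multisets for $n$ and for $n'$ as in one
nonzero entry with $|n|+|n'|=m$, and let $G_t$ be the corresponding block of
$Q_t$. Then
\begin{equation}\label{G}
G_{t+1}=\mathcal U_tG_t\,\mathcal U_t^\dagger .
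\end{equation}
Both multisets of $n+n'$ are nonempty. By the bound on the diameter, all the
configurations in nonzero entries of $G_t$ therefore lie in a tube
$|p_1|,|p_3|\le K$, with $K$ independent of $t$. Let $\mathcal V$ be the
finite-dimensional space of the matrices in this block which are supported in
the tube. Different times are identified by translation along $\mathbf e_2$. Let
$\Phi\colon\mathcal V\to\mathcal V$ be the map \eqref{G} followed by restriction
to the tube. We have $G_{t+1}=\Phi(G_t)$. By unitarity, the Hilbert--Schmidt
norm of $G_t$ is a nonzero constant.

Let $\eta(n)$ be the sum of the first coordinates of the particles on $1$- and
$2$-edges and of the third coordinates of the particles on $2$- and $3$-edges.
Here each particle is placed at the midpoint of its edge. In one step of the
evolution, $\eta$ increases by half the total number of incoming and outgoing
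particles on $1$- and $3$-edges. It is unchanged only if all the particles are
on $2$-edges and stay on them. By \eqref{Rlow}, the amplitude of this process is
$(-q)^{|n|/2}$. Thus $\Phi$ is triangular with respect to $\eta(n)+\eta(n')$,
and its diagonal entries are $0$ or $\pm q^{m/2}$. Since $m>0$, its spectral
radius is less than $1$. Hence $G_t\to0$ as $t\to\infty$, which is a
contradiction. \qed

\appendix
\section{Interpolation by line charges}\label{app}

Recall that $\mathcal W$ is the space of the functions
$(i,j)\mapsto\alpha_i+\beta_j$ on $\Lambda$, and that $H$ denotes the corner set
of a rectangular loop.

\begin{Lemma}\label{le:ext}
Let $K\subset\Lambda$ and $|K|+m\le L-1$. Let $c$ be a function on the ordered
$m$-tuples of distinct sites of $\Lambda\setminus K$. Suppose that
$\sum_{v\in H}\ve_v\,c(\dots,v,\dots)=0$ in each argument, whenever all four
tuples are in the domain. Then $c$ is the restriction of an element of
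$\mathcal W^{\otimes m}$.
\end{Lemma}

\begin{proof}
A nonzero element of $\mathcal W$ is nonzero on at least $L-2$ sites outside a
given $H$. Otherwise it would vanish on a whole row and on a whole column, hence
everywhere. By choosing the arguments one after another, we obtain the following
fact. If $|K|+m'\le L-2$, a nonzero element of $\mathcal W^{\otimes m'}$ is
nonzero on some tuple of distinct sites outside $K\cup H$.

We use induction on $m$, the case $m=0$ being trivial. For $v\notin K$, the
induction hypothesis applied to $K\cup\{v\}$ extends $c(v,\cdot)$ to
$C_v\in\mathcal W^{\otimes(m-1)}$. If $H\cap K=\varnothing$, then
$\sum_{v\in H}\ve_vC_v$ vanishes on all tuples of distinct sites outside
$K\cup H$. By the above fact it is zero. Choose a column $i_0$ and a row $j_0$
avoiding $K$, and define
\[
C((i,j),\cdot)=C_{(i,j_0)}+C_{(i_0,j)}-C_{(i_0,j_0)} .
\]
Then $C\in\mathcal W^{\otimes m}$, and $C(v,\cdot)=C_v$ for every $v\notin K$.
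\end{proof}

\end{document}
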